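\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Evans-style theorem for block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{partial $(n,k,1)$-design} is a family of $k$-subsets of an $n$-set, called \emph{blocks}, that covers no pair of elements twice. It is \emph{completable} if blocks can be added so that every pair is covered exactly once. De Vas Gunasekara and Horsley proved that, when $n$ is large and meets the divisibility conditions, a smallest uncompletable partial $(n,k,1)$-design has $\frac{n-1}{k-1}-k+2$ blocks. We give a short proof of their theorem. A single elementary colouring lemma deals with all the points that lie in many blocks, after which, as in the original proof, a minimum degree theorem for clique decompositions applies.
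\end{abstract}

\section{Introduction}

Let $n \geq k \geq 3$ be integers. A \emph{partial $(n,k,1)$-design} $(V,\A)$ consists of a set $V$ of $n$ \emph{points} and a family $\A$ of $k$-subsets of $V$, its \emph{blocks}, any two of which share at most one point. Its \emph{leave} is the graph on $V$ whose edges are the pairs contained in no block. When the leave has no edges we have an \emph{$(n,k,1)$-design}. We say $(V,\A)$ is \emph{completable} if $\A \subseteq \B$ for some $(n,k,1)$-design $(V,\B)$. This can happen only if $n$ is \emph{$k$-admissible}, meaning that $k-1$ divides $n-1$ and $\binom{k}{2}$ divides $\binom{n}{2}$. Our purpose is to give a short proof of the following theorem of De Vas Gunasekara and Horsley.

\begin{theorem}[\cite{DH}]\label{T:main}
Fix an integer $k \geq 3$ and let $n$ be $k$-admissible. If $n$ is sufficiently large, then every partial $(n,k,1)$-design with at most $\frac{n-1}{k-1}-k+1$ blocks is completable. If $n \geq (k-1)^2+1$, then some partial $(n,k,1)$-design with $\frac{n-1}{k-1}-k+2$ blocks is not completable.
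\end{theorem}

For partial designs with no blocks, Theorem~\ref{T:main} is Wilson's existence theorem \cite{Wil}. For $k=3$ it confirms, for large orders, a conjecture of Horsley \cite{Hor}. It is the analogue for designs of Evans' conjecture \cite{Eva} that a partial latin square of order $n$ with fewer than $n$ entries can be completed, which was settled by Smetaniuk \cite{Sme} and by Andersen and Hilton \cite{AH}.

The proof in \cite{DH}, which is the only one we know of, follows a plan of Nenadov, Sudakov and Wagner \cite[\S3]{NSW}: cover all the pairs at those points that lie in many blocks, discard these points, and decompose the remaining graph using its high minimum degree. In \cite{DH} the covering has three stages. A point in the most blocks is treated by a colouring lemma. Pairs of other exceptional points are then covered using Tur\'an's theorem, and the remaining pairs at those points using the Hajnal--Szemer\'edi theorem. The last two stages require an induction that maintains three neighbourhood conditions, together with estimates on common neighbourhoods to start it (see \cite[Lemmas 9--11]{DH}).

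We keep the overall plan but need only one stage. The colouring lemma turns out to tolerate an extra graph of small maximum degree, provided there are a few blocks to spare, and this stronger lemma has a shorter proof than the original. For the first exceptional point there is no extra graph. For every later one, the many blocks through the first point become part of the extra graph, and so we have far more blocks to spare than we need. Thus all the exceptional points can be treated alike and in any order. We do not use Tur\'an's theorem, the Hajnal--Szemer\'edi theorem or any estimate on common neighbourhoods.

\section{Preliminaries}

When discussing partial $(n,k,1)$-designs of $k$-admissible order we write
\[q=k-1 \qquad\text{and}\qquad r=\tfrac{n-1}{k-1},\]
so the two numbers of blocks in Theorem~\ref{T:main} are $r-q$ and $r-q+1$. A point that lies in exactly $b$ blocks has degree $(r-b)q$ in the leave. We call a point \emph{saturated} if it is isolated in the leave. The second assertion of Theorem~\ref{T:main} is given by the following example from \cite{DH}.

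\begin{lemma}\label{L:tight}
If $k \geq 3$ and $n \geq (k-1)^2+1$ is $k$-admissible, then some partial $(n,k,1)$-design with $r-q+1$ blocks is not completable.
\end{lemma}

\begin{proof}
We have $r \geq q$. Choose a point $z$ and $r-q$ blocks that contain $z$ and are otherwise disjoint. Apart from $z$, there are $q^2 \geq k$ points in none of these blocks; let $k$ of them form one more block $A$. A completion would have exactly $q$ further blocks through $z$. These would have to cover the $q+1$ points of $A$, yet each could contain at most one of them.
\end{proof}

A \emph{$K_k$-decomposition} of a graph is a partition of its edges into copies of $K_k$, so a partial design is completable exactly when its leave has one. A graph is \emph{$K_k$-divisible} if $\binom{k}{2}$ divides its number of edges and $k-1$ divides all its degrees. If $n$ is $k$-admissible, then $K_n$ is $K_k$-divisible and hence so is the leave of every partial $(n,k,1)$-design. The only result we use without proof is the following special case of a theorem of Barber, K\"uhn, Lo and Osthus.

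\begin{theorem}[{\cite[Theorem 1.2]{BKLO}}]\label{T:dense}
For each $k \geq 3$ there are $\varepsilon>0$ and $N_0$ such that every $K_k$-divisible graph with $N \geq N_0$ vertices and minimum degree at least $(1-\varepsilon)N$ has a $K_k$-decomposition.
\end{theorem}

The same fact is used in \cite{DH}, and some such input is to be expected because Theorem~\ref{T:main} includes Wilson's theorem. It has no bearing on the exact bound $r-q$. That bound is governed by the vertices of small degree in the leave, and the leaves we must decompose can have a vertex of degree just $q^2$.

\section{Proof of Theorem~\ref{T:main}}

To saturate a point $z$, we must split its neighbourhood in the leave into $q$-sets, none of which contains a pair that is already covered. The next lemma provides such a partition. Its case $D=0$ is \cite[Lemma 11]{DH}, and we borrow from there the method of greedy colouring with one exchange, as well as the idea of counting incidences when the method fails. In place of a degeneracy ordering, we order the vertices by the number of sets containing them. This ordering, and the double count leading to \eqref{E:double}, are familiar from work on the Erd\H{o}s--Faber--Lov\'asz conjecture \cite{CL,San}.

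\begin{lemma}\label{L:colour}
Let $q \geq 2$, $m \geq 0$, $D \geq 0$ and $a \geq m+q+2D$ be integers, and let $U$ be a set of $aq$ vertices. Let $A_1,\ldots,A_m$ be subsets of $U$ of size at most $q+1$, any two sharing at most one vertex, and let $F$ be a graph on $U$ with maximum degree at most $D$. Let $H$ be the union of $F$ and the complete graphs on $A_1,\ldots,A_m$. Then $U$ can be partitioned into $a$ independent sets of $H$, each of size $q$.
\end{lemma}

\begin{proof}
Call $A_1,\ldots,A_m$ \emph{lines}, and let the \emph{weight} of a vertex be the number of lines containing it. Starting with $a$ empty classes, we place the vertices in order of nonincreasing weight, keeping each class independent and of size at most $q$. It suffices to show that the next vertex $v$ can always be placed.

Call a class \emph{free} if it contains no neighbour of $v$, and fix a class $X$ with fewer than $q$ vertices. If a free class has fewer than $q$ vertices, put $v$ in it. Failing that, if a vertex in a free class has no neighbour in $X$, move it to $X$ and put $v$ in its place. Suppose for a contradiction that neither move is available, and let $f$ be the number of free classes. Then every free class has $q$ vertices, $X$ is not free, and $v$ and all $qf$ vertices in free classes have neighbours in $X$. Each line joins $X$ to at most $q$ vertices outside $X$, and $F$ joins it to at most $qD$. So $qf+1 \leq qm+qD$, and
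\begin{equation}\label{E:upper}
f<m+D.
\end{equation}

Let $d$ be the weight of $v$, so that every placed vertex has weight at least $d$. Let $p$ be the number of placed vertices that share a line with $v$, and note that $p \leq dq$. At most $p+D$ classes contain a neighbour of $v$, so
\begin{equation}\label{E:lower}
f \geq a-p-D \geq m+D+q-p.
\end{equation}
Comparing \eqref{E:upper} and \eqref{E:lower} gives $p>q$, and hence $d \geq 2$.

Each of these $p$ vertices lies on at least $d-1$ of the $m-d$ lines that miss $v$. Each such line contains at most $d$ of the $p$ vertices, since it meets each line through $v$ at most once. Therefore
\begin{equation}\label{E:double}
(d-1)p \leq d(m-d)<dm.
\end{equation}
Adding $p \leq dq$ and dividing by $d$ gives $p<m+q$, so by \eqref{E:lower} there is a free class. Its $q$ vertices have weight at least $d$ and no two share a line, so $m \geq dq$. Now \eqref{E:lower} gives $f \geq m+q-dq \geq q$, and thus
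\[df \geq f+(d-1)q \geq m.\]

Finally, the free classes have $q$ vertices and the other classes are nonempty, so at least $a+(q-1)f$ vertices have been placed. Their total weight is at least
\[da+(q-1)df \geq 2a+(q-1)m>(q+1)m.\]
This is impossible, as there are $m$ lines and each has at most $q+1$ vertices.
\end{proof}

We now apply Lemma~\ref{L:colour} to each point that lies in many blocks. Saturating such points one at a time, with a threshold of square root order, is as in \cite[\S3]{NSW}. There the room needed for each step comes from adding new points, whereas here it comes from the count \eqref{E:budget}.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:main}}}]
By Lemma~\ref{L:tight}, only the first assertion remains. Let $n$ be large and $k$-admissible, and let $(V,\A)$ be a partial $(n,k,1)$-design with $|\A| \leq r-q$. Let $z_1,\ldots,z_s$ be the points that lie in at least $2k\sqrt{n}$ blocks of $\A$. Counting incidences gives $2k\sqrt{n}\,s \leq k|\A| \leq kn$, so $s \leq \sqrt{n}$.

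We saturate $z_1,\ldots,z_s$ in turn. Suppose that $0 \leq i<s$ and that we have extended $(V,\A)$ to a partial design $(V,\B)$ in which each point of $T=\{z_1,\ldots,z_i\}$ is saturated and each block of $\B \setminus \A$ meets $T$. (For $i=0$, take $\B=\A$.) Since no pair is covered twice, a point outside $T$ lies in at most $i$ blocks that meet $T$.

Let $z=z_{i+1}$, and define $a$ so that $z$ lies in exactly $r-a$ blocks of $\B$. The neighbourhood $U$ of $z$ in the leave of $(V,\B)$ has $aq$ points, and it is disjoint from $T$ and from every block through $z$. So each covered pair in $U$ lies in a block of one of two kinds.
\begin{itemize}
\item Blocks that meet $T$. The pairs in $U$ that these cover form a graph $F$ with maximum degree at most $D=qi$.
\item Blocks that miss $T \cup \{z\}$. Let there be $m$ of these, and let $A_1,\ldots,A_m$ be their intersections with $U$.
\end{itemize}
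Every block of $\B$ that misses $T$ belongs to $\A$. Of these blocks, $m$ miss $z$ and at least $r-a-i$ contain $z$. Moreover, at least $2ki$ blocks of $\A$ meet $T$: this is trivial if $i=0$, and otherwise $z_1$ alone lies in at least $2k\sqrt{n} \geq 2ki$ of them. Hence
\begin{equation}\label{E:budget}
r-q \geq |\A| \geq m+(r-a-i)+2ki,
\end{equation}
and so $a \geq m+q+(2k-1)i \geq m+q+2D$. By Lemma~\ref{L:colour}, we can partition $U$ into $q$-sets that contain no covered pair. Adding the block $X \cup \{z\}$ for each part $X$ gives a partial design in which $z$ is also saturated, as required.

Once $z_1,\ldots,z_s$ are saturated, delete them from the leave and call the resulting graph $G$. Only isolated vertices were deleted, so $G$ is $K_k$-divisible, and it has $n-s \geq n-\sqrt{n}$ vertices. Each of them lies in fewer than $2k\sqrt{n}$ blocks of $\A$ and in at most $s \leq \sqrt{n}$ added blocks, so $G$ has minimum degree at least $n-1-q(2k+1)\sqrt{n}$. As $n$ is large, Theorem~\ref{T:dense} gives a $K_k$-decomposition of $G$, and this supplies the remaining blocks of a completion of $(V,\A)$.
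\end{proof}

\section{Conclusion}

The assumption that $n$ is large enters only in the last sentence of the proof, where Theorem~\ref{T:dense} is applied to a graph whose complement has maximum degree $O(\sqrt{n})$. A decomposition theorem with explicit constants for this restricted class of graphs would therefore give an explicit range of $n$ in Theorem~\ref{T:main}. We have not considered the companion results in \cite{DH} on $K_k$-divisible graphs that need not be leaves, and it would be interesting to know whether their proofs can be shortened in the same way.

\end{document}
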